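# COEXISTENCE OF ARBITRARILY MANY SPECIES IN A CONTACT PROCESS WITH TWO SEASONS

Claude

*Autonomous unpublished manuscript*

We study the multitype contact process in which the birth rates alternate between two seasons. Chan, Durrett and Lanchier proved that two species can coexist when the dispersal range is large, and conjectured that three species can coexist. Tung and Durrett later showed that the conjecture fails for the mean-field model. We prove that it holds for the particle system. More generally, in every dimension $d\ge2$, for every dispersal range and every number of species, there is an open set of parameters for which all the species coexist.

**1. Introduction.** In the simplest models of competition, one resource supports only one species. Volterra (1928) proved this for differential equations with growth rates linear in the resource. Neuhauser (1992) proved a spatial version: when two contact processes with the same death rate and dispersal kernel compete for the sites of $\mathbb Z^d$, the one with the larger birth rate wins.

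Seasons can change the outcome. Armstrong and McGehee (1976) showed, for differential equations, that many species can share a resource if each has a growing season of its own. Chan, Durrett and Lanchier (2009) introduced the corresponding particle system, the *periodic competition model*. With $K$ species, its state at time $t$ is a function $\xi_t:\mathbb Z^d\to\{0,1,\dots,K\}$, where 0 stands for an empty site. Write $\|\cdot\|$ for the supremum norm, fix an integer $L\ge1$, and let $f_i(x,\xi)$ be the fraction of sites of
$$\mathcal N(x)=\{y\in\mathbb Z^d:0<\|x-y\|\le L\}$$
that are in state $i$. The intervals $[2nD,(2n+1)D)$ form season 1, and the remaining times form season 2. The rates at site $x$ are as follows:

| transition | season 1 | season 2 |
|:---:|:---:|:---:|
| $0\to i$ | $\beta_{i1}f_i(x,\xi)$ | $\beta_{i2}f_i(x,\xi)$ |
| $i\to0$ | $\delta_i$ | $\delta_i$ |

Chan, Durrett and Lanchier say that coexistence occurs if, whenever each species initially has infinitely many individuals, $\liminf_{t\to\infty}P(\xi_t(x)=i)>0$ for all $x$ and $i$. Their main theorem gives an open set of parameters for which two species coexist when $L$ is large. It applies when each species can invade the other in the mean-field model. Their Conjecture 2 states that three species can coexist with two seasons.

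Tung and Durrett (2022) proved that, apart from degenerate parameters, three species cannot coexist in the mean-field model. They noted that the conjecture might still hold for the stochastic model. We show that it does, and that neither the number of species nor the range needs to be restricted.

THEOREM 1. *Let $d\ge2$, $K\ge2$, $L\ge1$ and $D>0$. There is a nonempty open set of parameters $(\beta_{i1},\beta_{i2},\delta_i)_{i\le K}$ in $(0,\infty)^{3K}$ for which the following hold.*

(a) *If $\xi_0$ contains at least one individual of each species, then for all distinct sites $x_1,\dots,x_K$,*
$$\liminf_{t\to\infty}P\big(\xi_t(x_1)=1,\dots,\xi_t(x_K)=K\big)>0.$$

(b) *There is a translation invariant distribution, preserved by the evolution over the period $[0,2D]$, under which almost surely every species has positive density.*

The mechanism is a succession that restarts every year. Species $1,\dots,K-1$ ignore the seasons. Each of them is a better competitor, but a much slower one, than its predecessor. Species $K$ is the best competitor of all, but it reproduces only in season 2. A sparse set of its individuals survives season 1, and their descendants cover most of the space by the end of season 2. Where there happen to be no survivors, a large gap is left, in which the other species persist. When the cover dies back, species $i$ leaves its gap and reaches the location of a future gap that is too remote for species $i+1,\dots,K-1$.

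In ecological terms, species $1,\dots,K-1$ are the fugitive species of Hutchinson (1951), ordered by a competition–colonization trade-off as in Tilman (1994). The possibility that a fast species profits from the start of a season is discussed by Tung and Durrett (2022), who attribute it to Chan, Durrett and Lanchier. The closest rigorous result for a mechanism of this kind is due to Chan and Durrett (2006). They treat two species with different dispersal kernels, subject to externally imposed fires. Here all species have the same kernel, and the disturbances are produced by the process itself.

Some restriction on the dimension is needed. When $d=L=1$, individuals cannot jump over one another. Maximal runs of a single species are then never created, while each finite run can die out within a period, so (b) is impossible even for $K=2$. We leave open the case $d=1$, $L\ge2$.

The parameters in Theorem 1 are far apart in size and depend on $L$. We do not know whether a single choice of parameters allows three species to coexist for all large $L$.

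**2. Mean-field model.** In this section we describe the parameters and compare Theorem 1 with the mean-field prediction. By a change of time scale, we assume that $D=1$. Put $\varepsilon=10^{-6}$. The open set will consist of the positive parameters close to a point of the form
$$
(1)\qquad
\begin{aligned}
&\beta_{i1}=\beta_{i2}=\beta_i=b_ir, &&\delta_i=\beta_i/\lambda_i\qquad(i<K),\\
&\beta_{K1}=0,\quad\beta_{K2}=\beta_K=b_Kr,\qquad&&(1-e^{-\delta_K})^{r^d}=\varepsilon .
\end{aligned}
$$
The constants $\lambda_1<\dots<\lambda_{K-1}$ are chosen first, then the integers $b_K\le b_{K-1}\le\dots\le b_1$, and finally the large integer $r$. Note that $e^{-\delta_K}=O(r^{-d})$ and $\delta_K=O(\log r)$.

The mean-field model is
$$\frac{du_i}{dt}=\beta_{ij}u_i(1-u_1-\dots-u_K)-\delta_iu_i\qquad\text{in season }j.$$
Volterra's argument shows that it loses all but at most two species.

PROPOSITION 2.1. *For parameters close to* (1) *and positive initial densities, $u_i(t)\to0$ for all $i\le K-2$.*

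PROOF. Let $B=\max_j\beta_{ij}$ and $B'=\min_j\beta_{K-1,j}$. Since $\lambda_i<\lambda_{K-1}$,
$$\frac d{dt}\Big(\frac{\log u_i}{B}-\frac{\log u_{K-1}}{B'}\Big)\le\frac{\delta_{K-1}}{B'}-\frac{\delta_i}{B}<0.$$
The result follows because $u_{K-1}\le1$. $\square$

**3. Preliminaries on percolation and lines of descent.** We start with a percolation lemma that will be used on three different scales. It is a version of the Lipschitz percolation of Dirr et al. (2010), and the proof is their path-counting argument. See Drewitz, Scheutzow and Wilke-Berenguer (2015) for tilted surfaces, and Gracar and Stauffer (2019) for a use of such surfaces in space–time.

Let $U$ be a subset of $\mathbb Z$ or $\mathbb Z^2$, and call $u,v\in U$ adjacent if $\|u-v\|=1$. Let $g:U\to\mathbb R$ satisfy $|g(u)-g(v)|\le1/2$ for adjacent $u,v$. Suppose that each point of $U\times\mathbb Z$ is open or closed. A *climb* is a sequence of distinct points that starts from some $(u,h)$ with $h\le g(u)$ and makes steps of two kinds:

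- up, from a closed point $(u,h)$ to $(u,h+1)$;
- down, from any point $(u,h)$ to $(v,h-1)$, with $v$ adjacent to $u$.

Let $F(u)$ be the supremum of the $h$ such that a climb ends at $(u,h)$. Let $H(u)$ be the supremum of the number of steps of a climb ending at some $(u,h)$ with $h>g(u)$, and set $H(u)=0$ if there is no such climb.

LEMMA 3.1 (Lipschitz surface). *Suppose that $P(\text{all points of }S\text{ are closed})\le\varepsilon^{|S|}$ for every finite set $S$. Then $P(H(u)\ge n)\le3^{-n}$. Almost surely, for all $u$ and all $v$ adjacent to $u$, the point $(u,F(u))$ is open,*
$$|F(u)-F(v)|\le1\qquad\text{and}\qquad\lfloor g(u)\rfloor\le F(u)\le g(u)+H(u).$$

PROOF. If a climb with $a$ steps up and $b$ steps down ends at $(u,h)$, then $h-g(u)\le a-b/2$. Suppose that $h>g(u)$ and $a+b=n$. Then $a>n/3$, and there are at most $n$ possible values of $h$. Read backward, each step has at most 9 choices. So the probability that such a climb exists is at most $n9^n\varepsilon^{n/3}\le4^{-n}$. Summing gives the estimate for $H$, and the bounds on $F(u)$ follow.

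The set of endpoints of climbs is stable under both kinds of steps: the new point either extends the climb or has already been visited by it. Hence $(u,F(u))$ is open and $F(v)\ge F(u)-1$. $\square$

We construct the process from a graphical representation [Harris (1972)]. Let $N=|\mathcal N(0)|$. In season $j$, we draw $i$-*arrows* from $x$ to each $y\in\mathcal N(x)$ at rate $\beta_{ij}/N$, and put $i$-*crosses* at $x$ at rate $\delta_i$. An $i$-arrow produces a birth if $x$ is in state $i$ and $y$ is empty. An $i$-cross kills an individual of species $i$. Arrows and crosses are called *marks*.

Our estimates must hold whatever happens outside a cube $\Delta$ of side $O(r)$. Fix the initial configuration in $\Delta$. An *evolution* is a trajectory in $\Delta$ that obeys the marks inside $\Delta$, while each $i$-arrow from outside $\Delta$ to an empty site of $\Delta$ may or may not produce a birth of species $i$. The restriction of $\xi_t$ to $\Delta$ is an evolution. We say that a statement holds *surely* if it holds in every evolution. This depends only on the crosses in $\Delta$ and the arrows ending in $\Delta$. All regions considered below lie well inside $\Delta$.

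Unless otherwise stated, the parameters are given by (1). *With high probability* means with probability tending to 1 as $r\to\infty$, uniformly in the initial configuration, all other constants being fixed. A *path* is a self-avoiding nearest neighbor path. We set
$$\ell=\lceil(\log r)^2\rceil\qquad\text{and}\qquad\ell_0=\lceil\log\log r\rceil .$$

LEMMA 3.2 (Maximal speed). *Fix a time interval of length $t>0$. With high probability, in every evolution, no line of descent of species $j$ in $\Delta$ moves a distance greater than $6L\beta_jt$ during this interval.*

PROOF. The expected number of chains of $n$ consecutive $j$-arrows, at increasing times in the interval and ending at a given site, is at most
$$(2)\qquad(\beta_jt)^n/n!.$$
For $n=\lceil6\beta_jt\rceil$ this is at most $(e/6)^n$. Now sum over the $O(r^d)$ sites of $\Delta$. $\square$

Next we show that species $i$ can move through the faster species $1,\dots,i-1$. Let $J$ be a time interval. An $i$-arrow into $y$ at time $t\in J$ is *effective in $J$* if the following holds for every $j<i$: among the $j$-crosses at $y$ and $j$-arrows into $y$ that occur in $J$ before time $t$, there is a last one, and it is a cross. Such an arrow surely does not find $y$ occupied by a species $j<i$.

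Suppose that $J$ has length $1/\beta_i$, and lies in season 2 if $i=K$. For $y\in\mathcal N(x)$, the probability of an effective $i$-arrow from $x$ to $y$ in $J$ is at least
$$p_i=\big(1-e^{-1/(2N)}\big)\prod_{j<i}\frac{1-e^{-1/2}}{1+\lambda_j}.$$
Indeed, the first factor is the probability of an $i$-arrow in the second half of $J$. The relevant $j$-marks arrive at rate $\beta_j+\delta_j\ge\beta_i$, and each is a cross with probability $1/(1+\lambda_j)$.

The constant $p_i$ does not depend on $b_1,\dots,b_K$ or $r$. We can therefore choose integers $n_1<\dots<n_K$ and the constants $\lambda_i$, by induction on $i$, so that
$$(3)\qquad2d(1-p_i)^{n_i}\le\varepsilon^2/2\quad(i\le K)\qquad\text{and}\qquad\lambda_i=8n_i/\varepsilon^2\quad(i<K).$$
Then $\delta_i/\beta_i\le\varepsilon^2/(8n_i)$ for $i<K$, and also for $i=K$ when $r$ is large.

LEMMA 3.3 (Guided line of descent). *Let $r$ be large and $1\le i\le K$. Let $[t_0,t_1]$ have length between $1/2$ and $2$, and lie in season 2 if $i=K$. Let $\gamma_0,\dots,\gamma_q$ be a path and $0\le h\le q$ an integer. Let $\varphi:[t_0,t_1]\to[0,q-\ell]$ have Lipschitz constant at most $\beta_i/(4n_i)$, with $\varphi(t_0)=0$.*

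*There are an event of probability at least $1-3^{-h}-3\beta_i3^{-\ell}$ and an index $j^*$, both determined by the marks of species $1,\dots,i$ in $[t_0,t_1]$, with the following property. On this event, $|j^*-\varphi(t_1)|\le\ell$, and $\gamma_{j^*}$ is in state $i$ at time $t_1$ in every evolution in which:*

(a) *$\gamma_0,\dots,\gamma_h$ are in state $i$ at time $t_0$;*

(b) *at each time $t\in[t_0,t_1]$, no site $\gamma_j$ with $|j-\varphi(t)|\le\ell+1$ is in a state greater than $i$.*

PROOF. Divide $[t_0,t_1]$ into intervals $I_1,\dots,I_n$ of equal length $\tau\in[n_i/\beta_i,2n_i/\beta_i]$, so that $n+1\le3\beta_i$. Set $I_0=I_{n+1}=\varnothing$ and $U=\{0,\dots,n\}$. For $0\le j\le q$, declare $(k,j)$ closed if either

- there is an $i$-cross at $\gamma_j$ in $I_k\cup I_{k+1}$, or
- $k\ge1$ and some nearest neighbor of $\gamma_j$ sends no effective $i$-arrow to $\gamma_j$ in $I_k$.

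All other points are open. By (3), a point is closed with probability at most $2\tau\delta_i+2d(1-p_i)^{n_i}\le\varepsilon^2$. Points whose first coordinates have the same parity are independent. So Lemma 3.1 applies with $g(k)=\varphi(t_0+k\tau)$.

Take the event that $H(0)\le h$ and $H(k)\le\ell$ for all $k$, and let $j^*=F(n)$. On this event, $0\le F(k)\le q$ and $|F(k)-g(k)|\le\ell$. We claim that $\gamma_{F(k)}$ is in state $i$ at time $t_0+k\tau$. For $k=0$ this follows from (a).

Assume the claim for $k-1$. Neither $\gamma_{F(k-1)}$ nor $\gamma_{F(k)}$ has an $i$-cross in $I_k$. If the two sites differ, there is an effective arrow from the first to the second in $I_k$. By (b), this arrow finds its target either empty or already in state $i$. This proves the claim for $k$. $\square$

**4. Proof of Theorem 1.**

4.1. *Block construction.* We use a separate block construction, in the sense of Durrett (1995), for each $i<K$. It yields the survival of species $i$ and $K$ regardless of the other species. Fix $i<K$.

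For $z\in\mathbb Z^d$, the *cell* $z$ is the set $Q(z)$ of the $r^d$ sites in $rz+(-r/2,r/2]^d$. We write
$$B(z,a)=\{y\in\mathbb Z^d:\|y-z\|\le a\},\qquad\Lambda(z,a)=\{x\in\mathbb Z^d:\|x-rz\|\le ar\},$$
and think of the first as a set of cells and the second as a set of sites. Let $e_1,e_2$ be the first two unit vectors, and let $\Pi=\mathbb Ze_1+\mathbb Ze_2$.

*Year* $n$ is the interval $[2n,2n+2]$. A cell is *fertile* in year $n$ if one of its sites has no $K$-cross in $[2n,2n+1]$, and *barren* otherwise. By (1), cells are barren with probability $\varepsilon$, independently over cells and years. At a given time, the cell $z$ is:

- *covered* if $\Lambda(z,1)$ surely contains none of the species $1,\dots,K-1$, and all but at most $r^d/\log r$ sites of $Q(z)$ are surely in state $K$;
- *clear* if $\Lambda(z,1)$ surely contains none of the species $i+1,\dots,K-1$;
- *inhabited* if $\Lambda(z,1)$ surely contains no $K$, and $\Lambda(z,1/8)\cap\Pi$ contains a *colony*, that is, a path of $\ell_0$ sites that are surely in state $i$.

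Covered cells are clear. We apply the same terms to a single configuration by dropping the word "surely." Set
$$b_K=20dn_K,\qquad\sigma=6Lb_K+2,$$
and for $x\in\mathbb Z$ define the *gap* $G(x)$, with center $c(x)$, by
$$c(x)=xe_1-(\sigma+1)e_2,\qquad G(x)=B(c(x),\sigma).$$

Let $m>2\sigma+1$ and $M>10m$ be integers, which will depend on $i$. A configuration is *ready at* $x$ if the cells of $B(xe_1,m)\setminus G(x)$ are covered, the cells of $G(x)$ are clear, and $c(x)$ is inhabited. Block $a\in\mathbb Z$ is *good* if the configuration is ready at some $x$ with $|x-aM|\le M/2$.

Let $T=3M$ and $\Delta=\Lambda(0,10M)$. For a configuration $\xi$ on $\Delta$, let $E(\xi)$ be the event that blocks $-1$, $0$ and $1$ are good at time $2T$ in every evolution started from $\xi$.

PROPOSITION 4.1. *One can choose $m$, $M$ and $b_i\ge b_{i+1}$, successively for $i=K-1,\dots,1$, and then $r$, so that for every $i<K$,*
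$$(4)\qquad P(E(\xi))>1-\varepsilon^{21}\quad\text{whenever block 0 is good in }\xi .$$

PROOF OF THEOREM 1. Fix all these constants. Then $E(\xi)$ is a fixed set of configurations of marks in a bounded space–time region, so its probability is continuous in the rates. There are finitely many $i$ and $\xi$. Hence (4) holds for all positive parameters close enough to (1), and we fix such parameters.

Call $(n,a)$ closed if block $a$ is good at time $2Tn$ and the corresponding translate of the event $E$ fails. Given the past at time $2Tn$, these events are independent for values of $a$ that differ by at least 21. Any $k$ integers include at least $k/21$ such values. Conditioning successively on the levels $n$, we obtain the hypothesis of Lemma 3.1 with $U=\mathbb Z_+$.

Suppose that blocks $a_0,\dots,a_0+h$ are good at time 0, and take $g\equiv a_0$. If $H(0)\le h$, then by induction block $F(n)$ is good at time $2Tn$ for every $n$. So for each $n$, with probability at least $1-2\cdot3^{-h}$, one of the original $h+1$ blocks is good at time $2Tn$.

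A good block contains species $i$ and $K$. By the chain count (2), except with probability $3^{-h}$, the ancestors of these individuals during the preceding $2T$ units of time lie in a cube that does not depend on $n$. Consequently, if for each $i<K$ there are $h+1$ consecutive good blocks at time 0, then there is a cube $V$, depending only on $h$ and on the positions of these blocks, such that
$$(5)\qquad P(V\text{ contains all }K\text{ species at time }t)\ge1-3K\cdot3^{-h}\qquad\text{for all }t\ge0.$$

The hypothesis of (5) can be ensured by prescribing finitely many sites. To make a configuration ready at $x$, fill $\Lambda(xe_1,m+1)$ with species $K$, except for $\Lambda(c(x),1)$, which is left empty apart from a colony. These regions are disjoint for different multiples $x$ of $M$, and we use distant blocks for different $i$.

We also need an elementary observation.

($*$) If a given cube contains all $K$ species at time $t$, then any given pattern on a given cube $W$ is present at time $t+2$ with probability bounded below, uniformly in $t$ and in the configuration.

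Since all rates are positive, it suffices to exhibit a finite sequence of marks in a large cube that produces the pattern when no other mark affects that cube. First kill all but one individual of each species. An individual can be moved by a birth followed by the death of the parent. Move the $K$ survivors in the direction $e_1$, starting with the foremost, to well-separated positions beyond $W$. Then build the pattern in $W$ in order of increasing first coordinate, by moving offspring of the survivors along empty paths. Such paths exist because $d\ge2$.

To prove (a), choose $h$ so that the right-hand side of (5) is positive. By ($*$), the hypothesis of (5) holds at time 2 with positive probability. Apply (5) from time 2, and then apply ($*$) between times $t-2$ and $t$.

To prove (b), start from the uniform product measure on $\{0,\dots,K\}^{\mathbb Z^d}$. For every $h$, the hypothesis of (5) holds almost surely. Hence for each $\eta>0$ there is a deterministic cube that, at each time, contains all species with probability at least $1-\eta$.

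Let $\mu$ be a limit point of the Cesàro averages of the laws of $\xi_{2n}$. It is translation invariant and, by the Feller property, it is preserved by the evolution over one period. Under $\mu$ all species are present almost surely. By the ergodic theorem, they all have positive density almost surely. $\square$

It remains to prove Proposition 4.1. There are three steps:

(i) The cover of species $K$ spreads from a fertile cell to its neighbors in one year.

(ii) At the beginning of a year, species $i$ can travel along a long chain of clear cells.

(iii) Every year, such a chain leads from the current gap to a new gap that is out of reach of species $i+1,\dots,K$.

4.2. *Proofs of (i)–(iii).* In the proofs of the next two lemmas we condition on the marks up to time $2n$ and shift time so that $n=0$. The estimates are uniform in the conditioning.

LEMMA 4.2. *Fix a cell $y$ and a year $n$. With high probability, if $y$ is covered at time $2n$ and fertile in year $n$, then all cells of $B(y,1)$ are covered at time $2n+2$.*

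PROOF. Suppose that $y$ is covered at time 0. The probability that one of the exceptional sites of $Q(y)$ has no $K$-cross in $[0,1]$ is at most $e^{-\delta_K}r^d/\log r=o(1)$. Outside this event, fertility provides a site $x_0\in Q(y)$ that is surely in state $K$ at time 1. We now condition on the marks up to time 1.

Let $\theta=r^{-1/2}$, and let $C(x)$ be the cube of sites within distance $\ell$ of $x$. Let $J_1,\dots,J_{2d+1}$ be consecutive time intervals of length $\theta$, the last of which ends at time 2. With high probability, the following hold.

1. For every ordered pair of nearest neighbors in $\Lambda(y,3)$, each subinterval of $[1,2]$ of length $r^{-3/4}$ contains an effective $K$-arrow. Indeed, on a grid of intervals of half this length, each pair and interval fails with probability at most $\exp(-cr^{1/4})$.
2. There is no $K$-cross in $C(x_0)$ during $[1,1+\theta]$.
3. For each $x\in\Lambda(y,2)$, there are at most $2d$ $K$-crosses in $C(x)$ during $J_1\cup\dots\cup J_{2d+1}$. This fails with probability $O\big(r^d(\ell^d\theta\delta_K)^{2d+1}\big)=o(1)$.

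Suppose that a cube $C(x)$ contains a $K$ at the start of a subinterval of $[1,2]$ of length $\theta$, and has no $K$-cross during it. By property 1, the cube is full of $K$'s at the end of that subinterval. In particular, $C(x_0)$ is surely full at time $1+\theta$.

For $x\in\Lambda(y,2)$, take a shortest path from $x_0$ to $x$ and extend it by $\ell$ steps. Apply Lemma 3.3 to species $K$, with $h=\ell$, $t_0=1+\theta$ and $t_1$ the left endpoint of $J_k$. Let $\varphi$ increase linearly to the index of $x$. This index is at most $5dr/2$, so the slope is at most $5dr=\beta_K/(4n_K)$. Condition (b) is void. A union bound shows that, with high probability, every $C(x)$ surely contains a $K$ at the start of every $J_k$.

Fix $x\in\Lambda(y,2)$. By property 3, some $J_k$ has no $K$-cross in $C(x)$, so $C(x)$ is surely full at the end of $J_k$. From then until time 2, all its sites, with at most $2d$ exceptions, surely remain in state $K$.

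An individual of another species at $x$ at time 2 would have a line of ancestors that entered $C(x)$ after the end of $J_k$. This line would visit at least $\ell/L>2d$ distinct sites of $C(x)$, which is impossible. So $\Lambda(y,2)$ surely contains no other species at time 2.

Finally, each cell of $B(y,1)$ is contained in a union of $O((r/\ell)^d)$ of the cubes $C(x)$. It therefore has at most $r^d/\log r$ exceptional sites. $\square$

We turn to (ii). Call a cell $z$ *sheltered* in year $n$ if it is clear throughout that year and $\Lambda(z,1)$ surely contains no $K$ during $[2n+1,2n+2]$.

LEMMA 4.3. *For every $q$ there is a constant $b^*$, depending only on $q$, $L$, $n_i$ and $b_{i+1}$, such that the following holds when $b_i\ge b^*$. Fix a year $n$ and cells $z_0,\dots,z_q\in\Pi$ with $\|z_{j+1}-z_j\|\le1$. With high probability, if at time $2n$ all these cells are clear and $z_0$ is inhabited, and if $z_q$ is sheltered in year $n$, then $z_q$ is inhabited at time $2n+2$.*

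PROOF. Assume that the conditions at time 0 hold, and let $s=1/(100Lb_{i+1})$. By Lemma 3.2, with high probability,
$$(6)\qquad\textstyle\bigcup_j\Lambda(z_j,3/4)\text{ surely contains none of the species }i+1,\dots,K-1\text{ during }[0,2s].$$

*A path that avoids species $K$.* Call a site of $\Pi\cap\Delta$ an *obstacle* if it lies outside $\Lambda(z_0,1)$ and has no $K$-cross in $[0,s]$. There are no $K$-arrows in season 1. So a site of $\Pi\cap\Delta$ that is not an obstacle is surely not in state $K$ during $[s,1]$.

Sites are obstacles independently, each with probability $O(r^{-ds})$. Let $k=\lceil2/s\rceil$ and tile $\Pi$ with $k\times k$ squares. Two tiles sharing a side contain $k$ or more obstacles with probability $O(r^{-dsk})=O(r^{-4})$. With high probability, this happens for none of the $O(r^2)$ such pairs in $\Delta$.

Each such pair is then crossed lengthwise by a line free of obstacles. Moreover, each tile has a free row and a free column, so all its free rows and columns are connected to one another. Hence any chain of tiles, in which consecutive tiles share a side, contains a free path from its first tile to its last.

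Choose $w\in\Lambda(z_q,1/16)\cap\Pi$ at distance at least $r/20$ from the initial colony. Consider the polygonal line from a site of the colony through $rz_0,\dots,rz_q$ to $w$, and follow it by a chain of tiles. The first tile has no obstacles, so we obtain a free path from the colony to the tile of $w$. Discard the part of this path before its last visit to the colony. In its place, put the longer of the two pieces of the colony that end at that site.

The result is a path $\gamma$ in $\Pi$, free of obstacles, with the following properties:

- it lies in $\bigcup_j\Lambda(z_j,3/4)$;
- it has between $r/25$ and $Cr$ sites, where $C$ depends only on $q$ and $k$;
- its first $\lfloor\ell_0/2\rfloor$ sites are surely in state $i$ at time 0;
- its last $\lfloor r/30\rfloor$ sites lie in $\Lambda(z_q,1/8)$.

The path is determined by the past and the $K$-crosses, on which we now condition. Set $b^*=4n_iC/s$.

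*The journey.* Choose $\lceil\sqrt r\rceil$ indices $a$, at mutual distances greater than $4\ell$, such that $\gamma_{a-2\ell},\dots,\gamma_{a+2\ell}$ are among the last $\lfloor r/30\rfloor$ sites of $\gamma$. For each $a$, apply Lemma 3.3 with $t_0=0$, $t_1=2-\ell_0/\beta_i$ and $h=\lfloor\ell_0/2\rfloor-1$. Let $\varphi$ equal 0 on $[0,s]$, increase linearly on $[s,2s]$, and equal $a$ afterward. Its slope is at most $Cr/s\le\beta_i/(4n_i)$.

Each of the resulting events has probability $1-o(1)$. By Markov's inequality, with high probability at least half of them occur.

If (6) holds and $z_q$ is sheltered, then condition (b) of Lemma 3.3 holds surely. Indeed, species $i+1,\dots,K-1$ are excluded by (6) until time $2s$, and by the shelter afterward. Species $K$ is excluded during $[0,s]$ because the relevant sites lie in $\Lambda(z_0,1)$, during $[s,1]$ because $\gamma$ has no obstacles, and during $[1,2]$ by the shelter. Thus each event that occurs provides a site $\gamma_{j^*}$ that is surely in state $i$ at time $t_1$.

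*A new colony.* For each of these indices $j^*$, consider the event that:

- $\gamma_{j^*},\dots,\gamma_{j^*+\ell_0}$ have no $i$-cross in $[t_1,2]$;
- for $u=1,\dots,\ell_0$, the $u$th subinterval of $[t_1,2]$ of length $1/\beta_i$ contains an effective $i$-arrow from $\gamma_{j^*+u-1}$ to $\gamma_{j^*+u}$.

Given the marks up to time $t_1$, these events are independent, and each has probability at least
$$p_i^{\ell_0}\exp\big(-\ell_0(\ell_0+1)/\lambda_i\big)=r^{-o(1)}.$$
There are at least $\sqrt r/2$ of them, so with high probability one occurs. When $z_q$ is sheltered, it produces a colony in $\Lambda(z_q,1/8)\cap\Pi$ at time 2. $\square$

Step (iii) concerns only the field of fertile and barren cells, whose law does not depend on $r$. Let $A_0=B(0,m)\setminus G(0)$, and define
$$A_{n+1}=\bigcup\{B(y,1):y\in A_n\text{ and }y\text{ is fertile in year }n\}.$$
Put
$$\rho=2\sigma+3+12Lb_{i+1}.$$
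For $R\ge\rho$, call $x\in\mathbb Z$ an $R$-*refuge* in year $n$ if $B(xe_1,R)\subset A_n$ and the cells of $B(xe_1,R)$ that are barren in year $n$ are exactly those of $G(x)$. An $R$-refuge is also a $\rho$-refuge.

LEMMA 4.4. *For every $\eta>0$ there are $m\ge\rho$ and $M>10m$, depending only on $\eta,d,\sigma$ and $\rho$, with the following property. Let $T=3M$, and let $I\subset[-2M,2M]$ be an interval of at least $M$ integers. With probability at least $1-\eta$, there are integers $x_0=0,x_1,\dots,x_T$ in $[-4M,4M]$ such that:*

(a) *for $0\le n<T$, $x_{n+1}$ is a $\rho$-refuge in year $n$;*

(b) *$x_T\in I$, and $x_T$ is an $m$-refuge in year $T-1$;*

(c) *for $0\le n<T$, $c(x_n)$ is joined to $c(x_{n+1})$ by a chain of at most $12M$ cells of $\Pi\cap(A_n\cup G(x_n))$, in which consecutive cells are at distance at most 1.*

PROOF. Apply Lemma 3.1 with $U=\mathbb Z\times\mathbb Z_+$ and $g\equiv0$. Declare $((x,n),h)$ closed if $h\ge0$ and the cell $xe_1+he_2$ is barren in year $n$. Except with probability $(2m+1)3^{-m}+(8M+1)(T+1)3^{-M}$,
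$$(7)\qquad F(x,0)\le m\ \text{ for }|x|\le m,\qquad F(x,n)\le M\ \text{ for }|x|\le4M,\ n\le T.$$
Consider the chains of cells
$$\Gamma_n=\{xe_1+F(x,n)e_2:|x|\le m+n\}.$$
The cells of $\Gamma_n$ are fertile in year $n$, and every cell of $\Gamma_{n+1}$ is within distance 1 of $\Gamma_n$. On the event (7) we have $\Gamma_0\subset A_0$, and therefore $\Gamma_n\subset A_n$ for all $n$.

We now look for refuges along these chains. Write $n'=\max(n-R,0)$. Let $E_R(x,n)$ be the event that:

- the cells of $G(x)$ are barren in year $n$;
- with this exception, all cells of $B(xe_1,R)$ are fertile in years $n',\dots,n$;
- $H(x,n')=0$, so that $F(x,n')=0$.

We claim that, for every $n$ and every interval $I'$ of $k$ integers,
$$(8)\qquad P\big(E_R(x,n)\text{ occurs for no }x\in I'\big)\le C_R\exp(-c_R\sqrt k),$$
where $C_R,c_R>0$ do not depend on $n$ or $k$.

To see this, define $E'_R(x,n)$ by replacing the last requirement with the weaker one that no climb of at most $\sqrt k$ steps ends at positive height over $(x,n')$. This requirement has probability at least $2/3$. It does not involve $G(x)$, whose cells have negative second coordinate. Both it and the second requirement are increasing in the set of fertile cells. Increasing events of independent variables are positively correlated [Harris (1960)], so
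$$P(E'_R(x,n))\ge\tfrac23\,\varepsilon^{|G(0)|}(1-\varepsilon)^{(R+1)(2R+1)^d}.$$

The event $E'_R(x,n)$ depends only on cells whose first coordinate is within $R+\sqrt k$ of $x$. So $I'$ provides at least a constant times $\sqrt k$ independent trials. Finally, $E_R(x,n)$ and $E'_R(x,n)$ agree for all $x\in I'$, except with probability $k3^{-\sqrt k}$. This proves (8).

For $0\le n\le T-2$, choose $x_{n+1}\in[2\rho,m+n-2\rho]$ such that $E_\rho(x_{n+1},n)$ occurs. Choose $x_T\in I$ such that $E_m(x_T,T-1)$ occurs. By (8), these choices are possible except with probability
$$\sum_{n\ge0}C_\rho\exp\big(-c_\rho\sqrt{m+n-4\rho}\big)+C_m\exp(-c_m\sqrt M).$$
Taking first $m$ and then $M$ large, we make the sum of this bound and the error in (7) smaller than $\eta$.

To check (a) and (b), let $x=x_{n+1}$, with $R=\rho$ if $n\le T-2$ and $R=m$ if $n=T-1$. We must show that $B(xe_1,R)\subset A_n$.

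- If $n\ge R$, then $|x|\le m+n-R$ and $F(x,n-R)=0$, so $xe_1\in\Gamma_{n-R}\subset A_{n-R}$. The next $R$ fertile years give $B(xe_1,R)\subset A_n$.
- If $n<R$, then $R=\rho$ and $2\rho\le x\le m-\rho$. So $B(xe_1,\rho)$ is contained in $A_0$, and by fertility it is contained in $A_n$.

To check (c), go from $c(x_n)$ in the direction $e_2$ until $\Gamma_n$ is reached. Follow $\Gamma_n$ to first coordinate $x_{n+1}$, and then go in the direction $-e_2$ to $c(x_{n+1})$. By (7), this chain has at most $12M$ cells. Its middle part lies in $A_n$. Its last part lies in $B(x_{n+1}e_1,R)\subset A_n$, because $F(x_{n+1},n)\le R$ by the Lipschitz property.

In the first part, the cells of negative height belong to $G(x_n)$. If $n=0$, the other cells belong to $A_0$ by (7). If $n\ge1$, then $F(x_n,n)\le\rho+1$. The cells of heights $0,\dots,\rho$ belong to $A_{n-1}$ and are fertile in year $n-1$, so they belong to $A_n$. $\square$

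PROOF OF PROPOSITION 4.1. Suppose that $b_{i+1}$ has been chosen, which determines $\rho$. Take $m$ and $M$ from Lemma 4.4 with $\eta=\varepsilon^{21}/4$. Then take an integer $b_i\ge\max(b_{i+1},b^*)$, where $b^*$ is given by Lemma 4.3 with $q=12M$. None of these choices involves $b_1,\dots,b_{i-1}$ or $r$. Once they have been made for $i=K-1,\dots,1$, we let $r\to\infty$.

Fix $i$, and let $\xi$ be ready at some $x$ with $|x|\le M/2$. Translate so that $x=0$. The three target blocks then correspond to intervals $I\subset[-2M,2M]$ of at least $M$ integers. With probability at least $1-3\eta$, the conclusion of Lemma 4.4 holds for all three. All the cells involved lie in $B(0,5M)$, well inside the translate of $\Delta$.

The number of years, cells and chains that can occur does not depend on $r$. So with high probability the conclusions of Lemmas 4.2 and 4.3 hold for all of them at once, and the conclusion of Lemma 3.2 holds for every year and every season before time $2T$. We work on the intersection of all these events, and fix one of the three sequences $x_0,\dots,x_T$.

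By Lemma 4.2 and induction, the cells of $A_n$ are covered at time $2n$. Since $x_{n+1}$ is a $\rho$-refuge in year $n$, the region $\Lambda(x_{n+1}e_1,\rho)$ surely contains none of the species $i+1,\dots,K-1$ at time $2n$. These species move at most $12Lb_{i+1}r$ in a year, so they do not reach $\Lambda(x_{n+1}e_1,2\sigma+2)$. Hence all cells of $G(x_{n+1})$ are clear throughout year $n$.

These cells are also barren in year $n$, so $\Lambda(c(x_{n+1}),\sigma)$ surely contains no $K$ at time $2n+1$. During season 2, species $K$ moves at most $6Lb_Kr=(\sigma-2)r$. Therefore $c(x_{n+1})$ is sheltered in year $n$.

It follows that, for every $n<T$, the chain in Lemma 4.4(c) consists of cells that are clear at time $2n$ and ends at a cell that is sheltered in year $n$. Since $c(0)$ is inhabited at time 0, Lemma 4.3 and induction show that $c(x_n)$ is inhabited at time $2n$ for all $n\le T$.

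Finally, $x_T$ is an $m$-refuge in year $T-1$, so $B(x_Te_1,m)\setminus G(x_T)\subset A_T$. Thus the configuration at time $2T$ is surely ready at $x_T$. This holds for each of the three target blocks, and so
$$P(E(\xi))\ge1-3\eta-o(1)>1-\varepsilon^{21}$$
for $r$ large, uniformly in $\xi$. $\square$
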